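\documentclass[nofootinbib,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand\beq{\begin{eqnarray}}
\newcommand\eeq{\end{eqnarray}}
\newcommand{\Slash}[1]{{\ooalign{\hfil/\hfil\crcr$#1$}}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\nn}{\nonumber \\}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Single Spin Asymmetry in Forward $pA$ Collisions:\\ The Soft Gluonic Pole that Survives Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the contribution of the twist-three distributions of the polarized proton to the single spin asymmetry in $p^\uparrow A\to hX$, at leading order in the hybrid approach, to all orders in the target field and at finite $N_c$. In the saturation regime the derivative term and the soft fermionic pole are both absent, but the asymmetry does not vanish. An initial state soft gluonic pole of order $N_c^0$ remains for quarks, antiquarks and gluons. Its large-$N_c$ shape for quarks had been noticed before and discarded as small. We show that it is the leading term, prove a sum rule which forces it to change sign as a function of transverse momentum, and evaluate it in closed form for a Gaussian dipole and in the geometric scaling region.
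\end{abstract}

\maketitle

\section{Introduction}

The nuclear dependence of the transverse single spin asymmetry (SSA) in $p^\uparrow A\to hX$ has now been measured at RHIC. PHENIX finds a strong suppression with the mass number $A$ \cite{PHENIX}, whereas STAR, at larger $x_F$, finds almost none \cite{STAR}. Since forward production probes the small-$x$ gluons of the target, several mechanisms of SSA have been combined with gluon saturation. They include the Sivers and Collins effects \cite{BDH,KY}, odderon exchange \cite{KS,BHKV,BV}, lensing \cite{KSa} and twist-three fragmentation \cite{HXYY2,BH}.

This paper concerns the twist-three distributions of the polarized proton, namely the Efremov-Teryaev-Qiu-Sterman (ETQS) functions \cite{ETQS} and their three-gluon analogs. We use the hybrid approach \cite{SZ}, which treats the projectile collinearly and the target as a strong classical field. Two results exist in this framework, and they disagree. Hatta, Xiao, Yoshida and Yuan \cite{HXYY} found that saturation removes the soft fermionic pole (SFP) and leaves a final state soft gluonic pole (SGP) of order $1/N_c^2$, whose derivative term gives an $A$-independent asymmetry. Zhou \cite{Zhou} showed that the color structure of this term averages to zero in the McLerran-Venugopalan model, and concluded that the ETQS contribution drops out. On the way he met an initial state SGP and recorded its momentum dependence at large $N_c$, without its coefficient (Eq.~(12) of \cite{Zhou}). He neglected it on the grounds that it cancels in the dilute limit and is strongly suppressed in the saturation regime. We find instead that it is the leading term.

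The spin-averaged cross section in the hybrid approach is \cite{DJ}
\beq
\frac{d\sigma}{dy_hd^2P_{hT}}=\sum_{\phi=q,\bar q,g}\int_{x_F}^1\frac{dz}{z^2}D_{h/\phi}(z)\,xf_\phi(x)F_\phi(k)\,,\qquad x=\frac{x_F}{z}\,,\quad \vec k=\frac{\vec P_{hT}}{z}\,, \label{unpol}
\eeq
where $F_\phi$ is the Fourier transform of the dipole $S$-matrix in the color representation of the parton $\phi$. For a saturated target, and apart from odderon exchange, we shall show that the spin-dependent part is
\beq
\frac{d\Delta\sigma}{dy_hd^2P_{hT}}&=&-M\epsilon^{ij}S_T^j\sum_{\phi=q,\bar q,g}\int_{x_F}^1\frac{dz}{z^2}D_{h/\phi}(z)\,xf_{1T}^{\perp(1)\phi}(x)\,I_\phi^i(\vec k)\,,\nn
I_\phi^i(\vec k)&=&\frac{\partial F_\phi}{\partial k^i}+4\int d^2\ell\,\frac{\ell^i}{\ell^2}F_{3\phi}(\vec k,\vec\ell)\,. \label{main}
\eeq
Here $M$ and $\vec S_T$ are the mass and the spin of the proton, and $F_3$ is a correlator of three Wilson lines defined in Section~\ref{comp}. The function $f_{1T}^{\perp(1)}$ is the first moment of the Sivers function in semi-inclusive DIS (SIDIS), which is a collinear twist-three distribution.

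The normalization of (\ref{main}), its finite-$N_c$ form, the gluon channel and the sum rule derived below are, to our knowledge, new. For quarks we also obtain a more general formula, Eq.~(\ref{full}), which contains the terms kept in \cite{HXYY} and \cite{Zhou} together with the odderon contribution.

Section~\ref{co} sets up the collinear expansion. In Section~\ref{comp} we compute the quark cross section in a general target field and compare it with known results in the dilute limit. Section~\ref{sat} treats the saturation regime, and Section~\ref{disc} discusses the consequences for the measured asymmetry.

\section{Collinear factorization approach}
\label{co}

We work at leading order in $\alpha_s$, at leading power in the collision energy, and to first order in the intrinsic transverse scale $\Lambda\sim\Lambda_{QCD}$ of the projectile. The projectile has momentum $p^+$. The target is a classical field $A^-(x^+,\vec u)$ supported in $0<x^+<L$. It is averaged at the end, as denoted by $\langle\cdots\rangle$, with a rotationally invariant weight evolved to the momentum fraction $x_g$. The variation of $x_g$ with $k$ is beyond leading logarithmic accuracy, so we hold $x_g$ fixed and suppress it.

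As in \cite{HXYY}, we take $D^\mu=\partial^\mu-igA^\mu$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\epsilon_{0123}=+1$ and $n^\mu=\delta^\mu_-/p^+$. Products of transverse vectors are Euclidean, $k=|\vec k|$, and
\beq
s^i\equiv\epsilon^{ipnS_T}=\epsilon^{ij}S_T^j\,,\qquad \epsilon^{12}=1\,.
\eeq
The ETQS functions are defined by \cite{EKT}
\beq
&&\frac{1}{p^+}\int\frac{d\lambda d\mu}{(2\pi)^2}e^{i\lambda x_1+i\mu(x_2-x_1)}\langle pS_T|\bar\psi_\sigma(0)gF^{i+}(\mu n)\psi_\rho(\lambda n)|pS_T\rangle\nn
&&\qquad=\frac M4(\Slash p)_{\rho\sigma}s^iG_F(x_1,x_2)+i\frac M4(\gamma_5\Slash p)_{\rho\sigma}S_T^i\tilde G_F(x_1,x_2)\,. \label{GF}
\eeq
Both are real, $G_F$ is symmetric and $\tilde G_F$ is antisymmetric. As usual, we assume that they are differentiable at $x_1=x_2$.

The inclusive cross section is the expectation value of the number operator of outgoing partons. At tree level the outgoing field is the retarded solution of the equations of motion \cite{GV}, with the fields of the proton at $x^+=0$ as operator-valued initial data. We solve these equations in the gauge $A^+=0$. The independent fields are then $A^i$ and the good component $\chi$ of the quark field, normalized as $\chi^\dagger\chi=\bar\psi\gamma^+\psi$. Each additional $A^i$ or transverse derivative of an incoming field costs one unit of twist. At twist three we therefore need the two-parton terms with one derivative and the three-parton terms with none. The bad components have been eliminated, so $g_T(x)$ does not appear separately.

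We fix the residual gauge freedom by the retarded condition $A^i(x^-=-\infty)=0$. (For other twist-three calculations in the light-cone gauge see \cite{ZYL,Zhou26}.) The color charges of the target come in from $x^-=-\infty$, so in this gauge their distribution is that of an isolated nucleus. Let $\chi(x_1)=\int\frac{d\lambda}{2\pi}e^{i\lambda x_1}\chi(\lambda n)$, and similarly for $A^i$. We write $\lla\cdots\rra=\langle pS_T|\cdots|pS_T\rangle/2p^+$, with $\chi^\dagger$ at $\lambda=0$. Since $F^{i+}=-\partial_-A^i$, (\ref{GF}) gives
\beq
\lla\chi^\dagger gA^i(x-x_1)\chi(x_1)\rra=-\frac{iM}{2}\frac{s^iG_F(x_1,x)}{x-x_1+i\epsilon}\,,\qquad
\lla\chi^\dagger h\,gA^i(x-x_1)\chi(x_1)\rra=\frac M2\frac{S_T^i\tilde G_F(x_1,x)}{x-x_1}\,, \label{AA}
\eeq
where $h=\pm1$ is the eigenvalue of $\gamma_5$.

The two-parton matrix element is expanded in the transverse separation as
\beq
\lla\chi^\dagger(\vec v)\chi(x;\vec u)\rra=f(x)+i\vec\kappa(x)\cdot(\vec u-\vec v)+\cdots\,. \label{two}
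\eeq
To find $\vec\kappa$, note that the advanced gauge $A^i(x^-=+\infty)=0$ is reached by
\beq
\chi\to e^{ig\vec A_\infty\cdot\vec u}\chi\,,\qquad A^i\to A^i-A^i_\infty\,,\qquad A^i_\infty=-\int dx^-F^{i+}\,. \label{omega}
\eeq
This shifts $\vec\kappa$ by $\lla\chi^\dagger g\vec A_\infty\chi(x)\rra=-\pi M\vec s\,G_F(x,x)$. On the other hand, $PT$ invariance says that $\vec\kappa$ has opposite signs in the two gauges \cite{Collins}. We recover the known relation \cite{BMP}
\beq
\vec\kappa(x)=-\frac12\lla\chi^\dagger g\vec A_\infty\chi(x)\rra=\frac{\pi M}{2}\vec s\,G_F(x,x)=M\vec s\,f_{1T}^{\perp(1)}(x)\,. \label{kappa}
\eeq
Here the SIDIS distribution is $f-f_{1T}^\perp\,\vec k\cdot\vec s/M$, and $f_{1T}^{\perp(1)}=\int d^2k\,k^2f_{1T}^\perp/2M^2$.

\section{Computation of SSA}
\label{comp}

In this section we compute the cross section for a quark with momentum $(k^+=xp^+,\vec k)$, $\vec k\neq0$. The target has a finite transverse size and arbitrary strength. The hadronic cross section follows by applying $\int dzD(z)/z^2$.

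\subsection{Amplitude}

We first take $L\to0$, and justify this limit in Section~\ref{sgp}. Just behind the target the fields are \cite{GMT}
\beq
U(\vec u)\chi\,,\qquad U(\vec w)A^iU^\dagger(\vec w)\,,\qquad U={\rm P}\exp\left(ig\int dx^+A^-_at^a\right).
\eeq
In the three-parton terms the incoming $A^i$ does not depend on $\vec w$, so it is a source-free plane wave. Behind the target the gluon propagates freely, with $A^-=\vec\ell\cdot\vec A/\ell^+$ for the mode $(\ell^+,\vec\ell)$. The quark obeys the Dirac equation
\beq
i\partial_+\chi=\left[\frac12(\delta^{ij}+ih\epsilon^{ij})\,\Pi^i\frac{1}{i\partial_-}\Pi^j-gA^-\right]\chi\,,\qquad\Pi^i=-i\partial_i+gA^i\,. \label{dirac}
\eeq

Let a quark $(\beta k^+,\vec k-\vec\ell)$ absorb a gluon $(\xi k^+,\vec\ell)$, where $\beta=x_1/x$ and $\xi=1-\beta$. Negative values of $\beta$ or $\xi$ describe the crossed processes. In terms of $\vec q=\vec\ell-\xi\vec k$, the vertex read off from (\ref{dirac}) is
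\beq
V&=&\frac{g}{2k^+}\left[\left(\vec k+\frac{\vec k-\vec\ell}{\beta}-\frac{2\vec\ell}{\xi}\right)\cdot\vec A+ih\epsilon^{ij}\left(k^i-\frac{k^i-\ell^i}{\beta}\right)A^j\right]\nn
&=&-\frac{g}{2k^+\beta\xi}\left[(1+\beta)\,\vec q\cdot\vec A-ih\xi\epsilon^{ij}q^iA^j\right].
\eeq
Integrating over the absorption time $x^+>0$ divides $V$ by
\beq
\frac{k^2}{2k^+}-\frac{(\vec k-\vec\ell)^2}{2\beta k^+}-\frac{\ell^2}{2\xi k^+}+i\epsilon=-\frac{q^2-i\epsilon\beta\xi}{2k^+\beta\xi}\,.
\eeq
The outgoing field is therefore
\beq
\chi_{\rm out}&=&\int d^2u\,e^{-i\vec k\cdot\vec u}U(\vec u)\chi(x;\vec u)
+\int dx_1\int\frac{d^2\ell}{(2\pi)^2}\frac{(1+\beta)q^j-ih\xi\epsilon^{ij}q^i}{q^2-i\epsilon\beta\xi}\nn
&&\times\int d^2u\,d^2w\,e^{-i(\vec k-\vec\ell)\cdot\vec u-i\vec\ell\cdot\vec w}\,U(\vec w)gA^j(x-x_1)U^\dagger(\vec w)U(\vec u)\chi(x_1)\,. \label{out}
\eeq

The cross section $d\sigma/dyd^2k$ is $x/(2\pi)^2$ times the expectation value of the square of (\ref{out}). Because the proton is a color singlet, the color indices of $\lla\chi^\dagger A_a\chi\rra$ are carried by $t^a/(N_cC_F)$. The target then enters through
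\beq
S(\vec u,\vec v)=\frac{\langle\tr\,U^\dagger(\vec v)U(\vec u)\rangle}{N_c}\,,\qquad
S_3(\vec u,\vec v,\vec w)=\frac{\langle\tr\,U^\dagger(\vec v)U(\vec w)t^aU^\dagger(\vec w)U(\vec u)t^a\rangle}{N_cC_F}\,, \label{S3}
\eeq
and their Fourier transforms
\beq
F(k)=\int\frac{d^2u\,d^2v}{(2\pi)^2}e^{-i\vec k\cdot(\vec u-\vec v)}S\,,\qquad
F_3(\vec k,\vec\ell)=\int\frac{d^2u\,d^2v\,d^2w}{(2\pi)^4}e^{-i(\vec k-\vec\ell)\cdot\vec u-i\vec\ell\cdot\vec w+i\vec k\cdot\vec v}S_3\,. \label{F3}
\eeq
From $S_3(\vec u,\vec v,\vec u)=S(\vec u,\vec v)$ and $S_3^*(\vec u,\vec v,\vec w)=S_3(\vec v,\vec u,\vec w)$ we have
\beq
\int d^2\ell\,F_3(\vec k,\vec\ell)=F(k)\,,\qquad F_3^*(\vec k,\vec\ell)=F_3(\vec k-\vec\ell,-\vec\ell)\,. \label{prop}
\eeq
Inserting (\ref{two}) and (\ref{AA}), we get the spin-averaged term $xf(x)F(k)$ and
\beq
\frac{d\Delta\sigma}{dyd^2k}=-x\kappa^i\frac{\partial F}{\partial k^i}
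+M\,{\rm Im}\int dx_1\frac{\mathcal G(x_1,x)}{x-x_1+i\epsilon}\int d^2\ell\,\frac{\vec s\cdot\vec q}{q^2-i\epsilon\beta\xi}F_3(\vec k,\vec\ell)\,, \label{master}
\eeq
where
\beq
\mathcal G(x_1,x)=(x+x_1)G_F(x_1,x)+(x-x_1)\tilde G_F(x_1,x)\,.
\eeq

To locate the poles of (\ref{master}), split the quark and the gluon Wilson lines in (\ref{out}) into the identity and a remainder which vanishes outside the target. For $\vec k\neq0$ this gives
\beq
F_3(\vec k,\vec\ell)=F_G(k)\,\delta^{(2)}(\vec\ell)+F_Q(k)\,\delta^{(2)}(\vec k-\vec\ell)+(\mbox{smooth})\,. \label{split}
\eeq
In the first term the gluon has not scattered, and in the second the quark has not. $F_G$ and $F_Q$ are the Fourier transforms, defined in the same way as $F$, of
\beq
S_G(\vec u,\vec v)=\frac{\langle\tr\,U^\dagger(\vec v)t^aU(\vec u)t^a\rangle}{N_cC_F}\,,\qquad
S_Q(\vec w,\vec v)=\frac{\langle\tr\,U^\dagger(\vec v)U(\vec w)t^aU^\dagger(\vec w)t^a\rangle}{N_cC_F}\,. \label{SGSQ}
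\eeq
Note that $F_G$ is real. In the smooth part, the $i\epsilon$ next to $q^2$ plays no role because $\vec q/q^2$ is locally integrable. This is the absence of hard poles observed in \cite{HXYY}.

\subsection{Soft gluonic pole}
\label{sgp}

There are two SGP contributions. Consider first the scattered gluon, $F_3'\equiv F_3-F_G\delta^{(2)}(\vec\ell)$. Its $\ell$-integral in (\ref{master}) is regular at $x_1=x$, where $\vec q=\vec\ell$ and $\mathcal G=2xG_F(x,x)$. The term $-i\pi\delta(x-x_1)$ thus gives
\beq
-4x\kappa^i\int d^2\ell\,\frac{\ell^i}{\ell^2}\,{\rm Re}\,F_3'(\vec k,\vec\ell)\,. \label{isi}
\eeq

This term sits at $\ell^+=0$, where the limit $L\to0$ needs justification. At finite $L$ the linearized Yang-Mills equation inside the target reads \cite{GMT}
\beq
i\partial_+A^i=\left(-\frac{\nabla_T^2}{2\ell^+}-gA^-_aT^a\right)A^i\,, \label{inside}
\eeq
where $A^-_a$ is the target field and $T^a$ are the adjoint generators. In (\ref{out}) we dropped the kinetic term of (\ref{inside}), and also the absorption of the gluon at $0<x^+<L$. These corrections are of order $L/\ell^+$ times two powers of transverse momenta, so they are not small near $\ell^+=0$.

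In the retarded gauge, however, the integration contour can avoid that region. Write $G_F(x_1,x)$ as $G_F(x,x)$ plus a remainder. The remainder, like $\tilde G_F$, cancels the pole, so the region in question has vanishing weight in it as $L\to0$. The coefficient of $G_F(x,x)$ is analytic just above the origin of the $\ell^+$ plane, for three reasons. First, all explicit factors $1/\ell^+$ are retarded. Second, for ${\rm Im}\,\ell^+>0$ the anti-Hermitian part of the operator in (\ref{inside}) is negative, so the evolution is analytic and bounded. Third, at fixed $\vec\ell\neq0$ the denominator $q^2$ has no zero for $|\xi|<\ell/k$. We may therefore pass above the origin on a semicircle of small radius $\delta$, on which the corrections are of order $L/\delta$. Taking $L\to0$ and then $\delta\to0$ gives (\ref{isi}).

With any other boundary condition, part of the pole lies at $\ell^+=+i\epsilon$ and pinches the contour. One must then keep the phases $e^{-i\omega/\ell^+}$, $\omega\sim\ell^2L$, generated by (\ref{inside}). They restore the retarded pole, since $\int\frac{d\ell^+}{\ell^+}\sin\frac{\omega}{\ell^+}=\pi$ implies
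\beq
\lim_{\omega\to0^+}e^{-i\omega/\ell^+}\,{\rm P}\frac{1}{\ell^+}=\frac{1}{\ell^++i\epsilon}\,.
\eeq
A calculation that combines the principal value prescription with $L=0$ loses this effect. This explains why it is absent from the light-cone gauge check reported in \cite{HXYY}.

The second contribution comes from the unscattered gluon, $F_G\delta^{(2)}(\vec\ell)$. Here $\vec q=-\xi\vec k$, and near $x_1=x$
\beq
\frac{\vec q}{q^2-i\epsilon\beta\xi}=-\frac{\vec k}{k^2}\frac{x}{x-x_1-i\epsilon}\,.
\eeq
This part of (\ref{master}) is ill-defined as it stands. The reason is that the outgoing quark ends up in the constant field $\vec A_\infty$, where its canonical momentum is not the measured one. We remove this field by applying (\ref{omega}) at $x^+>L$. To first order in $A^i$ the scattered wave is unchanged, and there are two effects.

First, the leading term of (\ref{out}) acquires the factor $1+ig\vec A_\infty\cdot\vec u$ to the left of $U(\vec u)$. By (\ref{kappa}), this adds $-2i\vec\kappa\cdot(\vec u-\vec v)S_G$ to the integrand of the cross section, that is,
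\beq
2x\kappa^i\frac{\partial F_G}{\partial k^i}\,. \label{fsi1}
\eeq
Second, the pole in (\ref{AA}) becomes $1/(x-x_1-i\epsilon)$, so that we have a double pole. We use ${\rm Im}\,(x-x_1-i\epsilon)^{-2}=-\pi\delta'(x-x_1)$ and $\partial\mathcal G/\partial x_1|_{x_1=x}=\frac{d}{dx}[xG_F(x,x)]$ to get
\beq
-MxF_G\frac{\vec s\cdot\vec k}{k^2}\,{\rm Im}\int dx_1\frac{\mathcal G(x_1,x)}{(x-x_1-i\epsilon)^2}=2xF_G\frac{k^i}{k^2}\frac{d(x\kappa^i)}{dx}\,. \label{fsi2}
\eeq

\subsection{Soft fermionic pole}

For the unscattered quark, $F_Q\delta^{(2)}(\vec k-\vec\ell)$, we have $\vec q=\beta\vec k$. Near $x_1=0$,
\beq
\frac{\vec q}{q^2-i\epsilon\beta\xi}=\frac{\vec k}{k^2}\frac{x}{x_1-i\epsilon}\,.
\eeq
The term $i\pi\delta(x_1)$ contributes
\beq
\pi Mx\,\frac{\vec s\cdot\vec k}{k^2}\,{\rm Re}\,F_Q\left[G_F(0,x)+\tilde G_F(0,x)\right]. \label{sfp}
\eeq
There are no other poles. In what remains of (\ref{master}), the imaginary part must come from $F_3$ itself.

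\subsection{Spin-dependent cross section and matching to known results}

Collecting the first term of (\ref{master}), the pole terms (\ref{isi}), (\ref{fsi1}), (\ref{fsi2}), (\ref{sfp}), and the principal value part, we obtain
\beq
\frac{d\Delta\sigma}{dyd^2k}&=&-x\,\vec\kappa\cdot\vec I(\vec k)
+\frac{x}{k^2}\left[\kappa^i\frac{\partial(k^2F_G)}{\partial k^i}+2F_G\,k^ix\frac{d\kappa^i}{dx}\right]
+\pi Mx\frac{\vec s\cdot\vec k}{k^2}\,{\rm Re}\,F_Q\left[G_F(0,x)+\tilde G_F(0,x)\right]\nn
&&+M\,{\rm P}\!\!\int dx_1\frac{\mathcal G(x_1,x)}{x-x_1}\int d^2\ell\,\frac{\vec s\cdot\vec q}{q^2}\,{\rm Im}\,F_3(\vec k,\vec\ell)\,, \label{full}
\eeq
with
\beq
I^i(\vec k)=\frac{\partial(F-F_G)}{\partial k^i}+4\int d^2\ell\,\frac{\ell^i}{\ell^2}\,{\rm Re}\,F_3'(\vec k,\vec\ell)\,. \label{I}
\eeq
No large-$N_c$ or Gaussian approximation has been made.

By rotational invariance, ${\rm Im}\,F_3$ is the Fourier transform of ${\rm Im}\,S_3$, which is odd under charge conjugation $U\to U^*$. The last term of (\ref{full}) is thus an odderon contribution. The idea that the odderon can supply the phase is due to \cite{KS}. This term vanishes in the Wandzura-Wilczek approximation studied in \cite{BHKV}, and its fragmentation analog was derived in \cite{BV}.

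We now check (\ref{full}) in the two-gluon exchange approximation. Define
\beq
c=\frac{N_c}{2C_F}=\frac{N_c^2}{N_c^2-1}\,.
\eeq
Writing $S=1-N$ and expanding (\ref{S3}) to second order in the target field, we find
\beq
S_3=1-c\,N(\vec u,\vec w)-c\,N(\vec w,\vec v)-(1-c)N(\vec u,\vec v)\,. \label{lin}
\eeq
Hence $F_G=-F/(N_c^2-1)$, $F_Q=cF$, and the smooth part of $F_3$ vanishes. The second and third terms of (\ref{full}) become the SGP and SFP results of \cite{HXYY}, which were matched there to the forward limit of the collinear calculations \cite{KQVY06,KT}.\footnote{One sign needs care. Ref.~\cite{HXYY} sets $\pi MG_F=+gT_F$. With $gT_F(x,x)=-2Mf_{1T}^{\perp(1)}$ \cite{KQVY11}, its SGP term then agrees with ours as a functional of the Sivers function. For $D^\mu=\partial^\mu-igA^\mu$, however, (\ref{kappa}) gives $\pi MG_F=-gT_F$. Written in terms of $G_F$, our second term therefore has the opposite sign to the one printed in \cite{HXYY}, while the SFP agrees as printed. The sign in (\ref{kappa}) can be checked from the Lorentz force $dk^i/dx^-=-gF^{i+}$.} The first term becomes
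\beq
I^i=c\left(\frac{\partial F}{\partial k^i}+\frac{4k^i}{k^2}F\right)=\frac{c}{k^4}\frac{\partial(k^4F)}{\partial k^i}\,. \label{dilute}
\eeq
This vanishes for the lowest order tail $F\propto1/k^4$, as the matching requires. The cancellation noted in \cite{Zhou} is special to that tail, and it fails once $F$ acquires an anomalous dimension.

The sign and normalization of (\ref{dilute}) can be confirmed independently in the covariant gauge. There the target charge $\rho=-\nabla_T^2A^-$ arrives at $x^-=0$ as $W\rho W^\dagger$, with $W={\rm P}\exp(ig\int_{-\infty}^0dx^-A^+)$. The part of $W$ linear in $\vec u$ is $-iu^i\int_{-\infty}^0dx^-gF^{i+}$, and its pole part amounts to $-i\vec u\cdot\vec\kappa$. The color factor of the commutator with $\rho$, relative to the Born term, is $\tr(t^b[t^a,t^b]t^a)/(N_cC_F^2)=-c$. Thus $\rho(\vec u)$ is effectively multiplied by $e^{ic\vec\kappa\cdot\vec u}$, and the argument of $\langle|\rho(\vec k)|^2\rangle\propto k^4F$ is shifted to $\vec k-c\vec\kappa$. The cross section changes by $-xc\,k^{-4}\kappa^i\partial(k^4F)/\partial k^i$, in agreement with (\ref{dilute}). This also identifies $\vec I$ as the initial state interaction with the color charges of the target.

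\section{The saturation regime}
\label{sat}

\subsection{Fate of the poles}

Where the saturation momentum satisfies $Q_s\gg\Lambda$, the color of a single parton is completely randomized. The distribution of neighboring Wilson lines is then invariant under a common rotation $U\to\Omega U$. This is the property that makes $\langle\tr\,U\rangle$ vanish, as assumed in \cite{HXYY}. Under this rotation $S$ and $S_3$ are invariant. In contrast, one generator in $S_G$ turns into $\Omega^\dagger t^a\Omega$, and $S_Q$ picks up a single factor $\Omega^\dagger$. Both average to zero over the group, so
\beq
F_G=F_Q=0\,. \label{zero}
\eeq

The approach to this limit can be seen for a Gaussian weight. The three Wilson lines in $S_3$ form a singlet in which the product of the color charges of each pair is a number, so (\ref{lin}) exponentiates \cite{KKRW}:
\beq
S_3=\left[S(\vec u,\vec w)S(\vec w,\vec v)\right]^cS(\vec u,\vec v)^{1-c}\,. \label{gauss}
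\eeq
Moving $\vec w$ or $\vec u$ out of the target gives $S_G=S_0^{2c}S^{1-c}$ and $S_Q=S_0S^c$, where $S_0=\langle\tr\,U\rangle/N_c$. Both are exponentially small, since $-\ln S_0\sim Q_s^2/\Lambda^2$.

The vanishing of $F_Q$ confirms the disappearance of the SFP \cite{HXYY}. The vanishing of $F_G$ confirms the cancellation found in \cite{Zhou}, whose color structure is precisely $S_G$. To see why \cite{HXYY} obtained a nonzero derivative term, let $\hat S$ be the dipole operator before averaging. The Fierz identity gives
\beq
S_3=\frac{N_c^2\langle\hat S(\vec u,\vec w)\hat S(\vec w,\vec v)\rangle-S(\vec u,\vec v)}{N_c^2-1}\,. \label{fierz}
\eeq
In \cite{HXYY} the first term was factorized and the second was kept. For distant $\vec w$, however, averaging over $U(\vec w)$ gives $\langle\hat S\hat S\rangle\to S(\vec u,\vec v)/N_c^2$, and the two terms cancel.

Apart from the odderon, only the first term of (\ref{full}) is left. With (\ref{kappa}) and (\ref{zero}), this proves (\ref{main}) for quarks. The antiquark result follows by charge conjugation. Note that $S_3$ now vanishes unless all three points lie within a distance of order $1/Q_s$. This justifies treating the incoming fields as uniform, even when $k<Q_s$.

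A coordinate space form of $\vec I$ will be useful. Let $\vec r=\vec u-\vec v$ and $K^i(\vec\rho)=\rho^i/\rho^2$. We use
\beq
\int\frac{d^2\ell}{(2\pi)^2}\frac{\ell^i}{\ell^2}e^{i\vec\ell\cdot\vec\rho}=\frac{i}{2\pi}K^i(\vec\rho)\,,\qquad
\int\frac{d^2w}{\pi}\left[K^i(\vec u-\vec w)-K^i(\vec v-\vec w)\right]=r^i\,,
\eeq
where the second integral is over a large disk and follows from Gauss' law. Then
\beq
I^i=-i\int\frac{d^2u\,d^2v}{(2\pi)^2}e^{-i\vec k\cdot\vec r}J^i\,,\qquad
J^i=\int\frac{d^2w}{\pi}\left[K^i(\vec u-\vec w)-K^i(\vec v-\vec w)\right](S-S_3)\,. \label{J}
\eeq
By (\ref{fierz}), $S-S_3=c\,(S-\langle\hat S\hat S\rangle)$. Thus $J^i$ has the form of the right hand side of the Balitsky-Kovchegov equation \cite{BK}, with the soft gluon emission amplitude in place of its square.

\subsection{Gluon channel}

For an outgoing gluon with polarization $n$, (\ref{out}) holds with adjoint Wilson lines and generators, and with $\chi(x_1)$ replaced by $A^m(x_1)$. The light-front three-gluon vertex \cite{BPP} replaces the kernel of (\ref{out}) by
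\beq
\frac{\beta q^j\delta^{nm}+\xi q^m\delta^{nj}-\beta\xi q^n\delta^{jm}}{q^2}\,, \label{ggg}
\eeq
which includes the factor $1/2$ for identical fields. The averages with an unscattered gluon vanish as in (\ref{zero}), so the denominator $q^2$ produces no phase.

The three-gluon matrix element has an $f^{abc}$ part and a $d^{abc}$ part \cite{BKTY}. The latter multiplies three adjoint Wilson lines contracted with one $f$ and one $d$ tensor. This is odd under charge conjugation, and so belongs to the odderon contribution. The $f$ part gives (\ref{S3}) in the adjoint representation, normalized so that $S=S_3=1$ for $U=1$. The corresponding $F_3$ is real.

The spin-dependent correlator $\langle F^{n+}\,gF_a^{j+}T^a\,F^{m+}\rangle$ is real in momentum space \cite{BKTY}, just like $G_F$. Converting the three field strengths to potentials gives an overall imaginary factor. The asymmetry therefore comes only from the poles of
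\beq
\frac{1}{(x-x_1+i\epsilon)(x_1+i\epsilon)}\,.
\eeq
By Bose symmetry the two poles contribute equally. At $x_1=x$, twice (\ref{ggg}) equals $2\ell^j\delta^{nm}/\ell^2$, which is the same helicity-independent residue as for quarks. The argument of Section~\ref{sgp} concerns only the soft gluon and applies unchanged.

We thus get the first term of (\ref{master}) and the term (\ref{isi}) again, with $\vec\kappa$ given by the first equality of (\ref{kappa}) for gluon fields:
\beq
\kappa_g^i(x)=\frac{1}{2x(p^+)^3}\int\frac{d\lambda\,d\mu}{2\pi}e^{i\lambda x}\langle pS_T|F^{j+}(0)\,gF_a^{i+}(\mu n)T^a\,F^{j+}(\lambda n)|pS_T\rangle\equiv Ms^if_{1T}^{\perp(1)g}(x)\,.
\eeq
This is the moment of the $f$-type gluon Sivers function. Finally, an outgoing gluon can also be formed from a $q\bar q$ pair. In that case the gluon in the matrix element has the fixed momentum fraction $x>0$. There is then no pole, and only the odderon contributes. This completes the derivation of (\ref{main}). Eqs.~(\ref{gauss}) and (\ref{J}) hold for gluons with $c=N_c/2C_A=1/2$.

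\subsection{Sum rule}

From now on we consider a homogeneous saturated target of area $\Sigma=\int d^2k\,F$, and write
\beq
I^i(\vec k)=\frac{k^i}{k^2}F(k)R(k)\,. \label{R}
\eeq
For any such target and any $N_c$, provided the integrals below converge absolutely,
\beq
\int d^2k\;\vec k\cdot\vec I=\int d^2k\,F(k)R(k)=0\,. \label{sum}
\eeq
The proof uses the symmetrization familiar from the virial theorem of the two-dimensional Coulomb gas. By partial integration, the first term of $\vec I$ contributes $-2\Sigma$. In the second term, change variables as $(\vec k,\vec\ell)\to(\vec k-\vec\ell,-\vec\ell)$. By (\ref{prop}) this leaves ${\rm Re}\,F_3$ invariant, while $\vec k\cdot\vec\ell/\ell^2\to1-\vec k\cdot\vec\ell/\ell^2$. Averaging the two forms gives
\beq
4\int d^2k\,d^2\ell\,\frac{\vec k\cdot\vec\ell}{\ell^2}\,{\rm Re}\,F_3=2\int d^2k\,d^2\ell\,{\rm Re}\,F_3=2\Sigma\,,
\eeq
and (\ref{sum}) follows.

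Since $F\geq0$, the function $R$ must change sign unless it vanishes identically. Fragmentation only rescales $\vec k$, so the $\vec P_{hT}$-weighted integral of (\ref{main}) also vanishes at fixed $x_F$ and $x_g$. Physically, a parton whose color has been randomized receives no net kick from the proton remnant.

\subsection{Explicit results}

For quarks at large $N_c$, $S_3=S(\vec u,\vec w)S(\vec w,\vec v)$ and hence $F_3=F(k)F(|\vec k-\vec\ell|)/\Sigma$. In this limit $\Sigma I^i/4$ is exactly the expression in Eq.~(12) of \cite{Zhou}. That expression was obtained in the covariant gauge, so it provides a nonlinear check of our treatment of $\ell^+=0$. Doing the angular integral by Gauss' law, as in \cite{HXYY2}, we get
\beq
R(k)=4\Phi(k)+\frac{d\ln F}{d\ln k}\,,\qquad\Phi(k)=\frac1\Sigma\int_{k'<k}d^2k'\,F(k')\,. \label{largeN}
\eeq
The shape of the asymmetry is thus fixed by the unpolarized quark spectrum.

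The two terms in (\ref{largeN}) have opposite signs for a falling spectrum, but they cancel completely for only one family of spectra. Indeed, with primes denoting $d/dk^2$, the condition $R=0$ reads $k^2\Phi''+2\Phi\Phi'=0$. This integrates to $k^2\Phi'=\Phi(1-\Phi)$, so that $\Phi=k^2/(k^2+\mu^2)$ and $F\propto(k^2+\mu^2)^{-2}$. For every other spectrum there is an asymmetry of order $N_c^0$.

At finite $N_c$ we use (\ref{gauss}). Consider first the dipole $S=e^{-Q_s^2r^2/4}$ \cite{GBW}, where $Q_s$ refers to the parton in question. Measuring $\vec w$ from the midpoint of $\vec u$ and $\vec v$, we have
\beq
S_3=S(r)\,e^{a}\,e^{-cQ_s^2w^2/2}\,,\qquad a=\frac{cQ_s^2r^2}{8}\,.
\eeq
This is isotropic in $\vec w$, so by Gauss' law only the disk $w<r/2$ contributes to the $S_3$ term of (\ref{J}). The result is
\beq
J^i=r^iS(r)\left(1-\frac{e^a-1}{a}\right)=r^i\left[e^{-Q_s^2r^2/4}-\frac2c\int_{1-c/2}^1d\tau\,e^{-\tau Q_s^2r^2/4}\right].
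\eeq
Let $t=k^2/Q_s^2$, so that $F=\Sigma e^{-t}/\pi Q_s^2$. A term $r^ie^{-\tau Q_s^2r^2/4}$ in $J^i$ contributes $-2k^i\Sigma e^{-t/\tau}/(\pi Q_s^4\tau^2)$ to $I^i$. The $\tau$-integral is elementary and gives
\beq
R=\frac4c\left[1-\exp\left(-\frac{c\,t}{2-c}\right)\right]-2t\,. \label{closed}
\eeq
One checks that $\int_0^\infty dt\,e^{-t}R=0$, and that $c=1$ reproduces (\ref{largeN}). For $N_c=3$,
\beq
R_q=\frac{32}{9}\left(1-e^{-9t/7}\right)-2t\,,\qquad R_g=8\left(1-e^{-t/3}\right)-2t\,.
\eeq
The quark function reaches the maximum $2-\frac{14}{9}\ln\frac{16}{7}\approx0.71$ at $k\approx0.80Q_s$ and changes sign at $k\approx1.24Q_s$. The gluon function changes sign at $k\approx1.35Q_s$. No small parameter suppresses either of them at $k\sim Q_s$.

Next consider the geometric scaling region $k\gg Q_s$, where $N(r)\propto r^{2\gamma}$ with $0<\gamma<1$ and $F\propto k^{-2-2\gamma}$. We need $J^i$ at small $r$. The part of (\ref{gauss}) linear in $N$ is (\ref{lin}), for which Gauss' law gives
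\beq
J^i=c\,r^i\left[\frac{4}{r^2}\int_0^rdw\,wN(w)-N(r)\right]=c\,\frac{1-\gamma}{1+\gamma}\,r^iN(r)\,.
\eeq
The nonlinear terms contribute $O(r^{1+4\gamma})$ from $w\sim r$. The region $w\sim1/Q_s$ contributes $O(r^3)$, because the $O(r)$ part of the kernel has zero angular average. Both are subleading. Since $J^i=-r^iN$ would give $I^i=\partial F/\partial k^i$, we find
\beq
R\to2c\,(1-\gamma)\qquad(k\gg Q_s)\,. \label{tail}
\eeq
For the leading logarithmic value $\gamma\approx0.63$ \cite{MT}, this gives $R_q\approx0.83$ and $R_g\approx0.37$.

Comparing (\ref{closed}) with (\ref{tail}) shows that the direction of the sign change depends on the shape of the dipole. An example with a power tail is $S=e^{-\mu r}$. Here $F\propto\eta^3$ and $\Phi=1-\eta$, with $\eta=\mu/\sqrt{k^2+\mu^2}$, so (\ref{largeN}) gives $R=(1-\eta)(1-3\eta)$. This is negative below $k=2\sqrt2\mu$ and positive above, and it tends to the value (\ref{tail}) with $c=1$ and $\gamma=1/2$.

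\section{Discussions}
\label{disc}

We have derived the twist-three distribution contribution to SSA on a saturated target, Eq.~(\ref{main}). Unlike the result of \cite{HXYY}, it is of order $N_c^0$, it has no derivative term, and it includes gluons. Contrary to the conclusion of \cite{Zhou}, it does not vanish. For a single parton species produced to the left of the beam, with the proton spin up, the asymmetry is
\beq
A_N=\frac{d\Delta\sigma}{d\sigma}=-\frac{Mf_{1T}^{\perp(1)}(x)}{f(x)}\,\frac{R(k)}{k}\,. \label{AN}
\eeq

If the target obeys geometric scaling, $R$ depends only on $k/Q_s$, with $Q_s^2\propto A^{1/3}$. Since $\vec I$ is smooth and odd in $\vec k$, generically $R\propto k^2/Q_s^2$ at small $k$. Together with (\ref{tail}), this gives
\beq
A_N\propto
\begin{cases}
A^{-1/3}&\quad\Lambda\ll k\ll Q_s\,,\\
A^{-1/6}&\quad k/Q_s\ \mbox{fixed}\,,\\
A^0&\quad k\gg Q_s\ \mbox{in the scaling region}\,.
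\end{cases}
\eeq
The first line is the same power as in the $k_T$-factorization model \cite{BDH}. In that model, however, $R$ is replaced by $-d\ln F/d\ln k$, which has a fixed sign for a falling spectrum. The node required by (\ref{sum}), whose position grows as $A^{1/6}$, distinguishes the two. A node is also predicted by the odderon mechanism of \cite{BV}, but that contribution falls much faster, as $A^{-7/6}$.

The sign in the scaling region is also of interest. There $R>0$, so (\ref{AN}) has the sign that one would get by naively using the SIDIS Sivers function. For an ETQS function whose magnitude decreases with $x$, this is opposite to the final state term of the collinear calculation, which is the origin of the sign mismatch \cite{KQVY11}.

Our result has several limitations. It is a leading order result, and we have not proved factorization at one loop. Eq.~(\ref{full}) is controlled both for two-gluon exchange at $k\gg\Lambda$ and for $Q_s\gg\Lambda$. For a partly transparent target, such as the rim of a nucleus or a proton at moderate $x_g$, the terms with $F_G$ and $F_Q$ probe distances of order $1/\Lambda$, and the collinear expansion does not determine their size. The above powers of $A$ therefore apply to the ratio $A_N^{pA}/A_N^{pp}$ only if the proton is saturated too. We have not computed the odderon terms in the gluon channel.

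Finally, a comparison with the hadron data \cite{PHENIX,STAR} requires a numerically evolved dipole and the fragmentation contribution \cite{HXYY2,BH}, and we have not attempted one. Forward jets, for which the fragmentation contribution is absent, would test (\ref{main}) most directly.

\end{document}
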